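\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand*{\D}{\mathcal{D}}
\newcommand*{\OG}{\mathcal{O}_G}
\newcommand*{\KG}{\mathcal{K}_G}
\newcommand*{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand*{\SHom}{\mathfrak{Hom}}
\newcommand*{\SExt}{\mathfrak{Ext}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\elli}{ell}
\DeclareMathOperator{\fin}{fin}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of Voigt's comparison theorem]{A short proof of Voigt's comparison theorem for totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voigt's theorem that, for actions of totally disconnected groups on simplicial complexes, the bivariant equivariant cohomology of Baum and Schneider is computed by equivariant periodic cyclic homology. The proof is based on integrating noncommutative differential forms over simplices. It needs neither the Hochschild-Kostant-Rosenberg theorem nor the general excision theorem for periodic cyclic homology.
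\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of a theorem of Voigt \cite[theorem 7.1]{Voigtbs} which relates two bivariant theories attached to a totally disconnected group $G$. One is equivariant periodic cyclic homology $HP^G_*$ \cite{Voigtperiodic}, the other is the sheaf theoretic cohomology $H^*_G$ of Baum and Schneider \cite{BS}. For finite dimensional locally finite $G$-simplicial complexes $X$ and $Y$, with $X$ proper, the theorem provides a natural isomorphism
$$
HP^G_*(C^\infty_c(X), C^\infty_c(Y)) \cong \bigoplus_{j \in \mathbb{Z}} H^{* + 2j}_G(X,Y).
$$
Without properness the same holds for the elliptic part of the left hand side. This result is an ingredient in the Chern character constructed in \cite{Voigtchern}.

The only earlier proof known to us is the original one. It computes Hochschild homology first, by an equivariant Hochschild-Kostant-Rosenberg theorem which builds on Connes' theorem for manifolds, and it develops de Rham sheaves to interpret the answer. Bornologies are removed by means of an auxiliary bivariant theory and the general excision theorem for $HP^G_*$. Two spectral sequence and $\varprojlim^1$ arguments then compare the Hodge tower with a tower made from a projective resolution.

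None of these steps occurs below. We map noncommutative forms directly to simplicial cochains by integration. This map is not an isomorphism on Hochschild homology, but it is an equivalence for the periodic complexes in question. Since these are homotopy invariant, the proof reduces to discrete $G$-sets, where one only meets matrix algebras. The theorem then follows from a chain of three quasiisomorphisms which ends in the complex defining $H^*_G$. Apart from the basic formalism, the only result on equivariant cyclic homology that we quote is homotopy invariance. We use the definitions of \cite{Voigtbs} but none of its results.

Several ideas are borrowed. Integration followed by induction over skeleta is the classical proof of the simplicial de Rham theorem, see \cite{Sullivan}. Our integration map is the composition of the trace map and the Hochschild-Kostant-Rosenberg map of \cite{Voigtbs} with ordinary integration. Induction over skeleta, the projection in lemma \ref{injres} and the extension of functions along orthogonal projections appear in that paper as well. Lemma \ref{excision} is an elementary case of Wodzicki's excision theorem \cite{Wodzicki} in equivariant form and uses his decomposition into words, compare also \cite{GG}, \cite{Meyer}. Our simplicial cochains are the counterpart of chain complexes used in \cite{HN}, \cite{Schneider}.

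Let us indicate how the text is arranged. Sections \ref{sectotdis} and \ref{secper} fix the notation and contain the homological algebra. Section \ref{secsmooth} gives two explicit constructions with smooth functions on simplicial complexes. In section \ref{secBS} we express $H^*_G$ by simplicial cochains. The integration map is studied in section \ref{secdR}, and the comparison theorem is deduced in section \ref{seccomp}.

\section{Totally disconnected groups}\label{sectotdis}

Throughout, $G$ is a totally disconnected locally compact group with a fixed left Haar measure. The union $G_{\elli}$ of its compact subgroups is closed \cite{Willis}. We keep the standing assumption of \cite{Voigtbs} that $G_{\elli}$ is covered by compact open subgroups, so that both $G_{\elli}$ and its complement $G_{\hyp}$ are open.

Bornological vector spaces are convex and complete. Such a space is fine if its small sets are the bounded subsets of finite dimensional subspaces. A $G$-module is a representation on a bornological vector space in which each small set is fixed pointwise by an open subgroup. We write $\D(Z)$ for the fine space of compactly supported locally constant functions on $Z$. The group acts on $\D(G)$ by left translations, and $\OG$ is the same space with the pointwise product and the action by conjugation. A covariant module is a $G$-module $M$ with an equivariant nondegenerate module structure $\OG \cotimes M \to M$. Covariant maps are bounded, equivariant and $\OG$-linear, and they form the space $\SHom_G(M,N)$.

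The partition of $G$ splits each covariant module as $M = M_{\elli} \oplus M_{\hyp}$. Moreover $M$ carries an automorphism $T$ which commutes with all covariant maps \cite{Voigtperiodic}. Fine covariant modules are the spaces of compactly supported sections of equivariant sheaves on $G$, and they form an abelian category with enough injectives \cite{BS}. For these modules exactness can be tested on the stalks $M_t$, and $T$ acts on $M_t$ as $t^{-1}$.

By an injective resolution of a cochain complex $C$ of fine covariant modules we mean a quasiisomorphic embedding into a complex of injectives. Both complexes are taken to vanish in negative degrees.

\begin{lemma}\label{injres}
If $C = C_{\elli}$ and $T = \id$ on $C$, then $C$ has an injective resolution with the same two properties.
\end{lemma}
\begin{proof}
Let $M$ be fine and $m \in M_{\elli}$. The support of $m$ lies in finitely many compact open subgroups and the stabilizer of $m$ is open. So there is $n > 0$ such that $t^n$ fixes $m$ for all $t$ in the support, and then $T^n m = m$. Averaging over the powers of $T$ therefore gives a natural projection of $M$ onto the $T$-invariants of $M_{\elli}$. Apply it to any injective resolution.
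\end{proof}

The next lemma is a standard averaging argument, compare \cite[section 2]{Voigtperiodic}.

\begin{lemma}\label{proj}
Let $V$ be a $G$-module and $P = \OG \cotimes V \cotimes \D(G)$. Then $\SHom_G(P,-)$ is exact on fine covariant modules.
\end{lemma}
\begin{proof}
We have to lift a covariant map $\phi: P \to N'$ along a surjection $N \to N'$. Choose a linear section $r: N' \to N$ and a compact open subgroup $H$, and let $e_i \in \OG$ be the characteristic functions of the left cosets of $H$. Then
$$
f \otimes w \mapsto \sum_i f e_i \cdot r\phi(e_i \otimes w), \qquad w \in V \cotimes \D(G),
$$
is a bounded $\OG$-linear lifting. We make it $H$-equivariant by averaging, which is a finite sum on each small set. Now $P$ is the direct sum over $G/H$ of the translates of $\OG \cotimes V \cotimes \D(H)$. Hence the restriction of our lifting to this summand extends to a covariant lifting on $P$.
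\end{proof}

\section{Equivariant periodic cyclic homology}\label{secper}

A paramixed complex consists of covariant modules $M_n$, $n \geq 0$, and covariant maps $b$ and $B$ of degree $-1$ and $1$ with $b^2 = B^2 = 0$ and $bB + Bb = \id - T$. We put $\partial = b + B$. A cochain complex with $T = \id$ is regarded as a paramixed complex with $b = 0$. For paramixed complexes $M$ and $N$ set
$$
[M,N] = \prod_q \bigoplus_p \SHom_G(M_p,N_q), \qquad [M,N]_{\fin} = \bigoplus_{p,q} \SHom_G(M_p,N_q).
$$
These are $\mathbb{Z}_2$-graded complexes with differential $D\phi = \phi\partial - (-1)^{|\phi|}\partial\phi$. The $n$th level $M_0 \oplus \cdots \oplus M_{n-1} \oplus M_n/bM_{n+1}$ of the Hodge tower $\theta M$ lies between two consecutive terms of the projective system $(M_0 \oplus \cdots \oplus M_n)_n$. So the two systems are isomorphic, and $[M,N]$ is the complex of covariant maps $\theta M \to \theta N$ in the pro-category.

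For a $G$-algebra $R$ with unitarization $R^+$ let $\Omega^0_G(R) = \OG \cotimes R$ and $\Omega^n_G(R) = \OG \cotimes R^+ \cotimes R^{\cotimes n}$ for $n > 0$. Elementary tensors are written $\omega = f(t) \otimes x_0 dx_1 \cdots dx_n$. The face map $d_j$ multiplies $x_j$ and $x_{j+1}$ if $j < n$, and
$$
d_n \omega = f(t) \otimes (t^{-1} \cdot x_n) x_0 dx_1 \cdots dx_{n-1}.
$$
One obtains a paramixed complex with $b = \sum_{j=0}^n (-1)^j d_j$ and
$$
B\omega = \sum_{i=0}^n (-1)^{ni} f(t) \otimes t^{-1} \cdot (dx_{n+1-i} \cdots dx_n)\, dx_0 \cdots dx_{n-i}.
$$
Let $\KG = \D(G) \cotimes \D(G)$ be the $G$-algebra of kernels with the product $(uu')(r,s) = \int u(r,r') u'(r',s) dr'$. We abbreviate $P(A) = \Omega_G(A \cotimes \KG)$ and note that lemma \ref{proj} applies to each $P(A)_n$. In this notation the definition of the cyclic theory reads
$$
HP^G_*(A,A') = H_*[P(A),P(A')].
$$
Its elliptic and hyperbolic parts come from $[M,N] = [M,N_{\elli}] \oplus [M,N_{\hyp}]$.

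A smooth homotopy is a bounded equivariant homomorphism $A \to A' \cotimes C^\infty[0,1]$. We quote the following result from \cite[section 10]{Voigtperiodic}.

\begin{theorem}\label{homotopy}
The two ends of a smooth homotopy have the same class in $HP^G_0(A,A')$. That is, the induced maps $P(A) \to P(A')$ differ by a boundary in $[P(A),P(A')]$.
\end{theorem}

\begin{definition}
A test functor is a functor of the form $[P(A),-]$ or $[-,I]_{\fin}$, where $A$ is a $G$-algebra and $I$ is a cochain complex of injective fine covariant modules with $T = \id$. A map of paramixed complexes is a weak equivalence if all test functors turn it into a quasiisomorphism.
\end{definition}

Homotopy equivalences, with homotopies taken in $[-,-]$, are weak equivalences. Test functors preserve short exact sequences which split covariantly in each degree. By lemma \ref{proj} and injectivity they also preserve short exact sequences of fine paramixed complexes. In both cases we thus have long exact sequences and the five lemma at our disposal.

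\begin{lemma}\label{acyclic}
Let $M$ be a paramixed complex such that $(M,b)$ is either covariantly contractible, or fine and exact. Then every test functor sends $M$ to an acyclic complex.
\end{lemma}
\begin{proof}
In both cases $\SHom_G(P(A)_p,M_\bullet)$ and $\SHom_G(M_\bullet,I^q)$ are exact with respect to $b$.

Let $\phi \in [P(A),M]$ be a cycle whose components $\phi_j$ with values in $M_j$ vanish for $j < q$. Then $b\phi_q = 0$, so $\phi_q = b\psi$ with $\psi \in \bigoplus_p \SHom_G(P(A)_p,M_{q+1})$. After subtracting $\pm D\psi$ the components vanish for $j \leq q$. The elements $\psi$ obtained by iterating this step lie in different factors of the product, so they can be summed, and $\phi$ is a boundary.

Dually, a cycle $\phi \in [M,I]_{\fin}$ vanishes on $M_j$ for all $j$ larger than some $p$. Its restriction $\phi_p$ to $M_p$ satisfies $\phi_p b = 0$, so $\phi_p = \psi b$ with $\psi$ defined on $M_{p-1}$. Then $\phi - D\psi$ vanishes on $M_j$ for $j \geq p$, and finitely many such steps reduce $\phi$ to zero.
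\end{proof}

\begin{lemma}\label{excision}
Let $0 \to J \to R \to Q \to 0$ be an extension of $G$-algebras which splits as a sequence of $G$-modules. Assume that the multiplication $J \cotimes J \to J$ has a bounded equivariant linear section $\nabla$ with $\nabla(xy) = \nabla(x)y$. Then the inclusion of $\Omega_G(J)$ into the kernel $N$ of $\Omega_G(R) \to \Omega_G(Q)$ is a weak equivalence.
\end{lemma}
\begin{proof}
Write $R = J \oplus V$ as a $G$-module. Then $\Omega^n_G(R)$ is the direct sum of the modules $\OG \cotimes L_0 \cotimes \cdots \cotimes L_n$, where each letter $L_j$ is $J$ or $V$, and $L_0$ may also be $\mathbb{C}1$ if $n > 0$. The quotient $W = N/\Omega_G(J)$ splits off in each degree as the sum over the words containing both $J$ and $V$. By lemma \ref{acyclic} it is enough to contract $(W,b)$.

Put $L_{n+1} = L_0$, and call the number of $j \leq n$ with $L_j \neq J$ the weight of a word. The face $d_j$ lowers the weight unless $L_j = L_{j+1} = J$. Let $b_0$ be the part of $b$ formed by the faces of this last kind.

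For $1 \leq i \leq n$ let $\nabla_i$ be $\nabla$ applied to the $i$th letter. Writing $\nabla(x) = x' \otimes x''$, put also
$$
\nabla_{n+1}(f(t) \otimes x_0 dx_1 \cdots dx_n) = f(t) \otimes x_0'' dx_1 \cdots dx_n\, d(t \cdot x_0').
$$
Each word in $W$ has a least index $i \in \{1, \dots, n+1\}$ with $L_{i-1} \neq J$ and $L_i = J$. On this word we set $h = (-1)^i \nabla_i$. This defines a covariant map which preserves the weight. A face $d_j$ occurring in $b_0$ has $j \neq i-1$. It changes the index to $i-1$ if $j < i-1$ and preserves it if $j \geq i$. The assumptions on $\nabla$ give
$$
d_j \nabla_i = \nabla_{i-1} d_j \quad (j < i-1), \qquad d_i \nabla_i = \id, \qquad d_{j+1} \nabla_i = \nabla_i d_j \quad (j \geq i)
$$
for these faces, and hence $b_0 h + h b_0 = \id$. Thus $U = bh + hb$ differs from the identity by a map which lowers the weight, so it is invertible in each degree. Since $U$ commutes with $b$, the map $hU^{-1}$ is a contraction.
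\end{proof}

\section{Smooth functions on simplicial complexes}\label{secsmooth}

From now on all simplicial complexes are finite dimensional and locally finite. In a $G$-simplicial complex $X$ the group acts simplicially, and the stabilizer $G_\sigma$ of each simplex $\sigma$ is open and fixes $\sigma$ pointwise. The action is proper iff all $G_\sigma$ are compact.

Let $\sigma$ be a $k$-simplex, $k > 0$, with barycentric coordinates $x_v$. The orthogonal projection $\pi_v$ onto the face opposite to $v$ replaces $x_v$ by $0$ and adds $x_v/k$ to the other coordinates. We call a function $a$ on $X$ $\epsilon$-regular if on each simplex it is smooth and satisfies $a(x) = a(\pi_v x)$ whenever $x_v < \epsilon$. The $G$-algebra $C^\infty_c(X)$ of \cite{Voigtbs} consists of the compactly supported functions which are $\epsilon$-regular for some $\epsilon > 0$. It is the inductive limit of the nuclear Fr\'echet spaces obtained by fixing the support and $\epsilon$. So a set of functions is small iff its members have a common compact support, a common $\epsilon$ and uniform bounds for each derivative. Likewise $C^\infty_c(X) \cotimes C^\infty[0,1]$ consists of the smooth families with a common compact support and a common $\epsilon$.

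Let $X$ have dimension $k > 0$, let $X^{k-1}$ be its $(k-1)$-skeleton and let $S$ be the $G$-set of $k$-simplices. As stabilizers act trivially, we can order the vertices of these simplices in a $G$-invariant way. A regular function vanishing on $X^{k-1}$ vanishes near $X^{k-1}$. The kernel of the restriction map is therefore $J_S = \D(S) \cotimes C^\infty_c(\Delta^k \setminus \partial\Delta^k)$, with $G$ acting on the first factor.

\begin{lemma}\label{skeleton}
The sequence $0 \to J_S \to C^\infty_c(X) \to C^\infty_c(X^{k-1}) \to 0$, tensored with $\KG$, satisfies the assumptions of lemma \ref{excision}.
\end{lemma}
\begin{proof}
For the splitting it suffices to construct a bounded linear extension operator $\ell$ from $\partial\Delta^k$ to $\Delta^k$ and to use it on every $k$-simplex. Choose a smooth partition of unity $\lambda_0, \dots, \lambda_k$ on the interior of $\Delta^k$ subordinate to the sets $\{x_i < 2\min_j x_j\}$. For an $\epsilon$-regular function $a$ on $\partial\Delta^k$ put $\ell a = a$ on the boundary and
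$$
\ell a = \sum_i \lambda_i \cdot (a \circ \pi_i)
$$
in the interior. For a proper face $\eta$ let $\pi_\eta$ be the orthogonal projection onto $\eta$, put $|x|_\eta = \sum_{i \notin \eta} x_i$ and
$$
U_\eta = \{x \in \Delta^k \mid |x|_\eta < \epsilon \text{ and } x_j > 2|x|_\eta \text{ for all } j \in \eta\}.
$$
On $U_\eta$ only the indices $i \notin \eta$ contribute to $\ell a$. Projecting away from these vertices one after the other, in any order, does not increase $|x|_\eta$ and ends at $\pi_\eta x$. Hence $\ell a = a \circ \pi_\eta$ on $U_\eta$. The open set $U_\eta$ contains the interior of $\eta$ and depends only on $\epsilon$. It follows that $\ell a$ is smooth and $\epsilon'$-regular with $\epsilon'$ depending only on $\epsilon$. The complement of the union of the $U_\eta$ is a compact subset of the interior, so $\ell$ is bounded.

For $\nabla$ we take the tensor product of sections for the three factors of $J_S \cotimes \KG$. On $\D(S)$ we use $1_\sigma \mapsto 1_\sigma \otimes 1_\sigma$. On $C^\infty_c(\Delta^k \setminus \partial\Delta^k)$ we use $a \mapsto \sum_m e_m \otimes e_m a$, where $(e_m)$ is a locally finite family in this algebra with $\sum_m e_m^2 = 1$. On $\KG$ we use
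$$
(\nabla u)(r,r',r'',s) = \xi(r^{-1}r')\, \xi(r^{-1}r'')\, u(r,s),
$$
where $\xi \in \D(G)$ satisfies $\int \xi^2 = 1$.
\end{proof}

\begin{lemma}\label{rho}
There are $\kappa > 0$ and an equivariant map $\rho: X \to X$ which sends each simplex smoothly into itself and satisfies $\rho(x) = \rho(\pi_v x)$ whenever $x_v < \kappa$. The endomorphism $\rho^*$ of $C^\infty_c(X)$ is smoothly homotopic to the identity.
\end{lemma}
\begin{proof}
Put $\kappa = 1/(2\dim X + 2)$ and choose a smooth function $\zeta \geq 0$ which is $1$ on $(-\infty,0]$ and $0$ on $[\kappa,\infty)$. On each simplex define
$$
\mu_w(x) = \prod_z \zeta(x_z - x_w), \qquad \rho(x)_w = \mu_w(x) \Big/ \sum_z \mu_z(x),
$$
where $w$ and $z$ run through its vertices. A largest coordinate $x_z$ is at least $2\kappa$ and has $\mu_z(x) = 1$. Its factor makes $\mu_w(x)$ vanish if $x_w \leq \kappa$. Suppose that $x_v < \kappa$. Then $\mu_v(x) = 0$. For $w \neq v$ the factor $\zeta(x_v - x_w)$ can be dropped from $\mu_w(x)$, since it equals $1$ unless $x_w \leq \kappa$. The remaining factors are unchanged by $\pi_v$. So the definition is compatible with faces, and $\rho(x) = \rho(\pi_v x)$.

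Let $\rho_s = (1-s)\id + s\rho$. If $x_v < \epsilon \leq \kappa$, then $\rho_s(x)_v < \epsilon$ and $\pi_v \rho_s(x) = \rho_s(\pi_v x)$. Thus $\rho_s^*$ preserves $\epsilon$-regularity and is the required homotopy.
\end{proof}

The map $\rho$ also settles a point concerning functoriality. For an equivariant proper simplicial map $\alpha: X \to X'$ the function $a \circ \alpha$ need not be regular, as one sees by collapsing a triangle onto an edge. However,
$$
\alpha^\sharp(a) = a \circ \alpha \circ \rho
$$
is always $\kappa$-regular, and we let $\alpha$ act on $HP^G_*$ through $\alpha^\sharp$. This is functorial because $a \mapsto a \circ \beta\rho_s\alpha\rho$ joins $(\beta\alpha)^\sharp$ to $\alpha^\sharp\beta^\sharp$. Whenever the plain pullback $\alpha^*$ is a homomorphism of our $G$-algebras, it is smoothly homotopic to $\alpha^\sharp = \rho^*\alpha^*$ and induces the same maps.

\section{Bivariant equivariant cohomology}\label{secBS}

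Let $\hat{X} = \{(t,x) \in G_{\elli} \times X \mid tx = x\}$ with the action $g(t,x) = (gtg^{-1},gx)$, and let $\mathcal{I}_X$ be an injective resolution of the constant sheaf $\mathbb{C}$ in the category of equivariant sheaves on $\hat{X}$. Baum and Schneider \cite{BS} define
$$
H^n_G(X,Y) = \SExt^n_G(\Gamma_c(\hat{X},\mathcal{I}_X), \Gamma_c(\hat{Y},\mathcal{I}_Y)),
$$
where $\SExt_G$ is hyperext for fine covariant modules.

We shall work with a smaller complex. Let $C^n(X)$ consist of the compactly supported locally constant functions $c(t,\sigma)$, defined for oriented $n$-simplices $\sigma$ and $t \in G_\sigma$, which change sign with the orientation. Thus $C^n(X) \cong \bigoplus_{\dim\sigma = n} \D(G_\sigma)$. The group acts on the pairs $(t,\sigma)$ as above and $\OG$ acts through the variable $t$. With the simplicial coboundary $\delta$ in the variable $\sigma$ we get a bounded complex $C(X)$ of fine covariant modules on which $T = \id$. Equivariant proper simplicial maps act on it by the usual pullback of cochains.

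\begin{prop}\label{cochains}
There is a natural isomorphism
$$
H^n_G(X,Y) \cong \SExt^n_G(C(X)_{\elli}, C(Y)_{\elli}).
$$
\end{prop}
\begin{proof}
Let $Z_\sigma$ be the closed set of all $(t,x) \in \hat{X}$ such that $t \in G_\sigma$ and $x$ lies in the closed star of $\sigma$. For $\eta \subset \sigma$ we have $Z_\sigma \subset Z_\eta$. So the equivariant sheaves $\mathcal{S}^n_X = \bigoplus_{\dim\sigma = n} \mathbb{C}_{Z_\sigma}$, with the same sign convention as above, form a complex under the simplicial coboundary. The fixed point set $X^t$ is a full subcomplex of $X$. The stalk of $\mathcal{S}_X$ at $(t,x)$ is therefore the cochain complex of the closed star in $X^t$ of the smallest simplex containing $x$. Stars are cones, so $\mathcal{S}_X$ resolves the constant sheaf.

The fibre of $Z_\sigma$ over $t \in G_\sigma \cap G_{\elli}$ is the closed star of $\sigma$ in $X^t$. This is a finite cone which is locally constant as a function of $t$. Hence $H^*_c(Z_\sigma)$ is $\D(G_\sigma \cap G_{\elli})$, concentrated in degree zero. It follows that $\mathcal{S}_X$ consists of $\Gamma_c$-acyclic sheaves and that $\Gamma_c(\hat{X},\mathcal{S}_X) = C(X)_{\elli}$.

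An injective equivariant sheaf $\mathcal{I}$ is $c$-soft and thus $\Gamma_c$-acyclic as well, compare \cite{Schneider}. Indeed, by continuity of the action a section over a compact set extends to an $H$-invariant section over an $H$-invariant open set $U$, for some compact open subgroup $H$. The resulting equivariant map $\bigoplus_{gH} \mathbb{C}_{gU} \to \mathcal{I}$ extends to $\bigoplus_{gH} \mathbb{C}_{\hat{X}}$, which gives a global extension of the section.

Consequently the comparison map $\mathcal{S}_X \to \mathcal{I}_X$ induces a covariant quasiisomorphism $C(X)_{\elli} \to \Gamma_c(\hat{X},\mathcal{I}_X)$. A map $\alpha: X \to X'$ sends $Z_\sigma$ into $Z_{\alpha(\sigma)}$, so the pullback of cochains comes from a map of resolutions $\hat{\alpha}^*\mathcal{S}_{X'} \to \mathcal{S}_X$. Any two maps of resolutions $\hat{\alpha}^*\mathcal{S}_{X'} \to \mathcal{I}_X$ are homotopic, and this proves naturality.
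\end{proof}

\section{The equivariant de Rham theorem}\label{secdR}

Let us write $P(X) = P(C^\infty_c(X))$. For $u \in \KG$ put $\tau_t(u) = \int u(r,tr) dr$. This is locally constant in $t$, and left invariance of the measure gives
\begin{equation}\label{trace}
\tau_{gtg^{-1}}(g \cdot u) = \tau_t(u), \qquad \tau_t((t^{-1} \cdot u)u') = \tau_t(u'u) \quad \text{for } u' \in \KG^+.
\end{equation}
We define the integration map $\chi: P(X) \to C(X)$ on $\omega = f \otimes x_0 dx_1 \cdots dx_n$ with $x_j = a_j \otimes u_j$ by
$$
\chi(\omega)(t,\sigma) = \frac{1}{n!}\, f(t)\, \tau_t(u_0 \cdots u_n) \int_\sigma a_0\, da_1 \wedge \cdots \wedge da_n,
$$
where $a_0$ and $u_0$ are omitted if $x_0 = 1$. When the entries range over small sets, the values stay in a bounded subset of a finite dimensional space. So $\chi$ is bounded, and it is covariant by (\ref{trace}).

\begin{theorem}\label{deRham}
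For every $G$-simplicial complex $X$ the map $\chi: P(X) \to C(X)$ is a weak equivalence of paramixed complexes. It is natural for equivariant proper simplicial maps.
\end{theorem}
\begin{proof}
For $t \in G_\sigma$ the functions $t^{-1} \cdot a_j$ and $a_j$ agree on $\sigma$. By (\ref{trace}) all terms of $\chi(b\omega)$ and $\chi(B\omega)$ contain the same factor $\tau_t(u_0 \cdots u_n)$. The terms of $\chi(b\omega)$ then cancel by the Leibniz rule. Each of the $n+1$ terms of $\chi(B\omega)$ has the integrand $da_0 \wedge \cdots \wedge da_n$, so $\chi B = \delta\chi$ by Stokes' theorem. Since the homotopy $\rho_s$ preserves all faces, pullback by $\rho$ does not change the integral of an $n$-form over an $n$-simplex. This gives $\chi P(\alpha^\sharp) = \alpha^*\chi$. It remains to show that $\chi$ is a weak equivalence, which we do by induction on $k = \dim X$.

Let first $X = S$ be discrete, so that $R = \D(S) \cotimes \KG$ and $P(S)$ are fine. By lemma \ref{acyclic} it suffices to show that $\chi$ is surjective with $b$-exact kernel, and this can be done on the stalk at $t \in G$. In positive degrees $P(S)_t$ is the normalized Hochschild complex of $R^+$ with coefficients in $R^+$, the left action being twisted by $t^{-1}$. The kernels $1_{gH} \otimes 1_{g'H}$, for finitely many cosets of a compact open subgroup $H$, span a matrix algebra. Hence $R^+$ is a directed union of finite products of matrix algebras. These have no Hochschild homology in positive degrees for any coefficients, and so $P(S)_t$ has none.

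In degree zero the homology is $R$ modulo the relations $xy \equiv (t^{-1} \cdot y)x$. Take $\xi \in \D(G)$ with $\int \xi^2 = 1$ and factor a kernel $u = f_1 \otimes f_2$ as $(f_1 \otimes \xi)(\xi \otimes f_2)$. For $\sigma \in S$ we obtain
$$
1_\sigma \otimes u \equiv \tau_t(u)\, 1_{t^{-1}\sigma} 1_\sigma \otimes \bigl((t^{-1} \cdot \xi) \otimes \xi\bigr).
$$
The homology is therefore spanned by the elements $1_\sigma \otimes ((t^{-1} \cdot \xi) \otimes \xi)$ with $t\sigma = \sigma$. They are mapped by $\chi$ to the standard basis of $C^0(S)_t = \D(S^t)$, which settles the case $k = 0$.

Now let $k > 0$ and let $S$ be the set of $k$-simplices of $X$. In the diagram
$$
\xymatrix{
0 \ar[r] & N \ar[r] \ar[d] & P(X) \ar[r] \ar[d]^\chi & P(X^{k-1}) \ar[r] \ar[d]^\chi & 0 \\
0 \ar[r] & C^k(X) \ar[r] & C(X) \ar[r] & C(X^{k-1}) \ar[r] & 0
}
$$
both rows split covariantly in each degree, and the right vertical map is a weak equivalence by induction. So is $P(J_S) \to N$, by lemmas \ref{excision} and \ref{skeleton}. Hence the assertion holds for $X$ iff $\chi: P(J_S) \to C^k(X)$ is a weak equivalence. This last map depends only on $k$ and on the $G$-set $S$. We may therefore replace $X$ by $S \times \Delta^k$.

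Let $p: S \times \Delta^k \to S$ be the projection. The complex $C(S \times \Delta^k)$ is the tensor product of $C(S)$ with the cochain complex of a simplex, so $p^*$ is a homotopy equivalence on cochains. On functions, evaluation at a vertex $v$ of $\Delta^k$ is left inverse to $p^\sharp$. The other composition is joined to $\rho^*$ by the smooth homotopy $a \mapsto a \circ (s\rho + (1-s)v)$, and thus to the identity by lemma \ref{rho}. By theorem \ref{homotopy} the map $P(p^\sharp)$ is a homotopy equivalence too. Since $\chi P(p^\sharp) = p^*\chi$, the claim follows from the discrete case.
\end{proof}

\section{The comparison theorem}\label{seccomp}

We can now prove the main result of \cite{Voigtbs}.

\begin{theorem}
Let $X$ and $Y$ be finite dimensional locally finite $G$-simplicial complexes for a totally disconnected group $G$. There is an isomorphism
$$
HP^G_*(C^\infty_c(X), C^\infty_c(Y))_{\elli} \cong \bigoplus_{j \in \mathbb{Z}} H^{* + 2j}_G(X,Y),
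$$
natural in $X$ and $Y$ for equivariant proper simplicial maps. If $G$ acts properly on $X$, the left hand side is all of $HP^G_*(C^\infty_c(X), C^\infty_c(Y))$.
\end{theorem}
\begin{proof}
Choose an injective resolution $\iota: C(Y)_{\elli} \to I$ as in lemma \ref{injres} and consider
$$
[P(X),P(Y)_{\elli}] \xrightarrow{\chi_*} [P(X),C(Y)_{\elli}] \xrightarrow{\iota_*} [P(X),I]_{\fin} \xleftarrow{\chi^*} [C(X),I]_{\fin}.
$$
The middle map is defined because $C(Y)$ is bounded. The outer maps are quasiisomorphisms by theorem \ref{deRham}, applied to $Y$ and to $X$.

By lemma \ref{proj} the map $\iota_*$ is injective with cokernel $[P(X),Z]_{\fin}$, where $Z = I/C(Y)_{\elli}$ is exact. A cycle in this cokernel has a highest component $\phi_q$, with values in $Z^q$, and $\partial\phi_q = 0$. Lemma \ref{proj} gives $\phi_q = \partial\psi$ with $\psi$ taking values in $Z^{q-1}$, and subtracting $\pm D\psi$ lowers $q$. So the cokernel is acyclic and $\iota_*$ is a quasiisomorphism.

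The homology of the first complex is the elliptic part of $HP^G_*$. Since $C(X)$ is bounded and $I = I_{\elli}$, the last one is the direct sum of the homogeneous components of the usual complex $\SHom_G(C(X)_{\elli},I)$. By proposition \ref{cochains} its homology is $\bigoplus_j H^{*+2j}_G(X,Y)$. The resulting isomorphism is natural, because $\chi$ is natural and chain maps extend to injective resolutions uniquely up to homotopy.

Finally let $X$ be proper. Then all $G_\sigma$ are compact, so $C(X)_{\hyp} = 0$. By theorem \ref{deRham} the complex $[P(X),P(X)_{\hyp}]$ is acyclic. In particular the identity of $P(X)_{\hyp}$ is a boundary, and hence $[P(X)_{\hyp},P(Y)_{\hyp}]$ is acyclic. Thus the hyperbolic part of $HP^G_*(C^\infty_c(X), C^\infty_c(Y))$ vanishes.
\end{proof}

\end{document}
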